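\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\mm}{\operatorname{M}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ip}{\la\cdot,\cdot\ra}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\z}{\mathfrak z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
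\newcommand{\fl}{\mathfrak l}
\newcommand{\fr}{\mathfrak r}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fu}{\mathfrak u}
\newcommand{\slr}{\mathfrak{sl}(2,\R)}
\newcommand{\slc}{\mathfrak{sl}(2,\C)}

\title[Negative Ricci curvature and quasi-split Levi factors]{Negative Ricci curvature on Lie groups with quasi-split Levi factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study non-solvable Lie groups carrying a left-invariant metric of negative Ricci curvature. We prove that the radical of such a group always carries one too. Conversely, if the radical does, the Levi factor is quasi-split and $\slc$ is not an ideal of the Lie algebra, then the group has such a metric unless it is locally ${\rm SL}(2,\R)$. In particular, every split or complex simple Lie group of rank at least two has one. This decides ten of the eleven cases left open by Dotti, Leite and Miatello in 1984; the remaining one is ${\rm SL}(2,\C)$.
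\end{abstract}

\maketitle

\section{Introduction}

In 1976 Milnor determined the Lie groups which admit a left-invariant metric of positive Ricci curvature, and he showed that ${\rm SL}(2,\R)$ has none of negative Ricci curvature \cite{Mi}. Let us call a Lie algebra {\em Ricci negative} if its Lie groups admit a left-invariant metric with $\Ric<0$. To describe these algebras is a long-standing problem, see \cite[Question 1.1]{LW}.

\medskip
Leite and Dotti proved that $\mathfrak{sl}(n,\R)$ is Ricci negative for $n\geq3$ \cite{LD}. Dotti, Leite and Miatello then showed that a unimodular Ricci negative Lie algebra is semisimple, and found metrics on many more simple groups \cite{DLM}. Their construction leaves the following groups undecided (we take the list from \cite[Section 1]{ELW}):
\begin{equation}\label{list}
\begin{gathered}
{\rm Sp}(2,\R),\quad {\rm Sp}(3,\R),\quad G_2^{\rm split},\quad {\rm SL}(2,\C),\quad {\rm SL}(3,\C),\quad G_2^\C,\\
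{\rm SO}(5,\C),\quad {\rm SO}(7,\C),\quad {\rm Sp}(3,\C),\quad {\rm Sp}(4,\C),\quad {\rm Sp}(5,\C).
\end{gathered}
\end{equation}
The first examples which are neither solvable nor semisimple are due to Will \cite{W1,W2}.

\medskip
Recall that a real semisimple Lie algebra is {\em quasi-split} if its minimal parabolic subalgebras are solvable. Split algebras are quasi-split, and so are complex algebras regarded as real ones. Our main result concerns an arbitrary real Lie algebra, written by means of a Levi decomposition as
$$\g=\fl\ltimes\fr\,,$$
with $\fl$ semisimple and $\fr$ the radical.

\begin{theorem}\label{main}
If $\g$ is Ricci negative, then so is $\fr$. If $\fl$ is quasi-split and no ideal of $\g$ is isomorphic to $\slc$, then $\g$ is Ricci negative if and only if $\fr$ is Ricci negative and $\g\not\simeq\slr$.
\end{theorem}

The first assertion needs no hypothesis on $\fl$. In the second, $\fl$ may have factors $\slc$ as long as they act non-trivially on $\fr$. Some hypothesis on $\fl$ is needed there, since $\mathfrak{su}(2)\oplus\fr$ is never Ricci negative (see Section \ref{compact}). For simple algebras the theorem reads as follows.

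\begin{cor}\label{maincor}
Every quasi-split simple Lie algebra other than $\slr$ and $\slc$ is Ricci negative. In particular, all the groups in \eqref{list}, except possibly ${\rm SL}(2,\C)$, admit a left-invariant metric of negative Ricci curvature.
\end{cor}

We do not decide the case of ${\rm SL}(2,\C)$, nor do we classify the Ricci negative simple algebras which are not quasi-split.

\medskip
The passage between $\g$ and $\fr$ uses {\em real geometric invariant theory} (GIT). The model is Pujia's structure theorem for expanding solitons to the Hermitian curvature flow \cite{Pu}, which in turn follows Lauret \cite{La10} and Lafuente--Lauret \cite{LL}. There one pairs the curvature with a non-negative endomorphism $E_\beta$ supported on the nilradical, and a moment map identity then forces $\sum[\ad X_i,(\ad X_i)^t]$ to vanish on the nilradical. Since we have an inequality in place of the soliton equation, we replace $E_\beta$ by a whole cone of endomorphisms and select one by a variational principle, in the spirit of Kempf's optimal one-parameter subgroups \cite{Ke}. It degenerates $\g$ to an algebra with a soliton-like structure, on which the Levi factor can be added or removed. The simple algebras are treated separately, by collapsing a Cartan subalgebra.

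\medskip
Solvable Ricci negative algebras are studied in \cite{NN,DL,Gu,LW}. Lemma \ref{necessary} extends the necessary condition of Nikolayevsky and Nikonorov \cite{NN}, and the use of the moment map in this problem is due to Der\'e and Lauret \cite{DL}. Will showed that a Ricci negative semisimple algebra is the Levi factor of {\em some} non-semisimple Ricci negative algebra \cite{W2}, whereas here the radical and the action on it are prescribed. E.~Lauret and Will treated compact simple Levi factors acting on an abelian nilradical, for all but finitely many irreducible complex representations \cite{ELW}; we remove the exceptions. Direct sums and Levi extensions are also the topic of the recent preprint \cite{Li}. Its text was not available to us, and we claim no priority for Lemma \ref{sl2sum}, or for special cases of our semidirect product constructions which it may contain.

\medskip
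Section 2 collects the curvature formulae and the facts from GIT that we need. Theorem \ref{main} and Corollary \ref{maincor} are proved in Section 3. Section 4 deals with some explicit families, including arbitrary Levi factors.

\bigskip
\noindent{\bf Notation and conventions.} Lie algebras are real and finite-dimensional, and the zero algebra counts as Ricci negative. Metrics on complex Lie algebras need not be Hermitian. For endomorphisms of a Euclidean space we put $S(A)=\frac12(A+A^t)$ and $\la A,A'\ra=\tr A^tA'$. Symmetric forms and symmetric endomorphisms are identified by the inner product.

\section{Ricci curvature and GIT results}

\subsection{Ricci curvature of Lie groups}
Let $(\g,\ip)$ be a metric Lie algebra with orthonormal basis $\{e_i\}$ and Killing form $B$. Define $H\in\g$ by $\la H,X\ra=\tr\ad X$, and put $J_X=\la[\cdot,\cdot],X\ra$, so that $|J_X|^2=\sum_{i,j}\la[e_i,e_j],X\ra^2$. By \cite[7.38]{Be},
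\begin{equation}\label{ric1}
\Ric=\mm-\tfrac12B-S(\ad H)\,,\qquad \la\mm X,X\ra=-\tfrac12|\ad X|^2+\tfrac14|J_X|^2\,.
\end{equation}
Equivalently,
\begin{equation}\label{ric2}
\Ric(X,X)=-|S(\ad X)|^2+\tfrac14|J_X|^2-\la[H,X],X\ra\,.
\end{equation}
The bilinear form $\Ric$ does not change when the metric is scaled. A direct sum of Ricci negative algebras is Ricci negative.

We say that $\g$ {\em degenerates} to $\g'$ if the bracket of $\g'$ is a limit of brackets isomorphic to that of $\g$. This relation is transitive. By continuity of \eqref{ric1}, if $\g'$ is Ricci negative then so is $\g$ (cf.\ \cite[Section 3]{LW}).

\begin{lemma}\label{semidirect}
Let $\fu\ltimes_\rho\n$ be an orthogonal semidirect product, with $\fu$ unimodular and $\n$ nilpotent. Suppose that $H$, which lies in $\fu$, is central in $\fu$, and that $\n$ has a symmetric positive definite derivation $E$ commuting with $\rho(\fu)$. Then $\Ric(\fu,\n)=0$ and
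$$\begin{aligned}
\Ric(X,X)&=\Ric_\fu(X,X)-|S(\rho(X))|^2\,,\qquad X\in\fu\,,\\
\Ric|_\n&=\mm_\n+\tfrac12\sum[\rho(X_i),\rho(X_i)^t]-S(\rho(H))\,,
\end{aligned}$$
where $\{X_i\}$ is an orthonormal basis of $\fu$.
\end{lemma}

\begin{proof}
The two formulae follow directly from \eqref{ric2} and \eqref{ric1}, as $B$ vanishes on $\n$. For $X\in\fu$ and $W\in\n$, polarizing \eqref{ric2} gives $\Ric(X,W)=-\tr\big(S(\rho(X))\ad W|_\n\big)$. This trace is zero, because $S(\rho(X))$ preserves the eigenspaces of $E$, while $\ad W$ maps each of them into the sum of those with larger eigenvalue.
\end{proof}

\subsection{GIT on brackets and derivations}
Let $\n$ be a Euclidean space. The group ${\rm GL}(\n)$ acts on $\Lambda^2\n^*\otimes\n$ by change of basis, with derivative
$$\pi(A)\mu=A\mu(\cdot,\cdot)-\mu(A\cdot,\cdot)-\mu(\cdot,A\cdot)\,.$$
We use the norm $|\mu|^2=\sum_{i,j}|\mu(e_i,e_j)|^2$, and define $\mm_\mu$ as in \eqref{ric1}. The group also acts by conjugation on tuples $R=(R_1,\dots,R_m)$ of endomorphisms, and we put $C_R=\sum[R_i,R_i^t]$. Both $\mm_\mu$ (see \cite{La06}) and $C_R$ are moment maps:
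\begin{equation}\label{moment}
\tr\mm_\mu A=\tfrac14\la\pi(A)\mu,\mu\ra\,,\qquad \tr C_RA=\sum\la[A,R_i],R_i\ra\,,\qquad A\in\End(\n)\,.
\end{equation}
Since both representations are compatible with transposition, it follows that
\begin{align}
\la\mm_\mu,[A,A^t]\ra&=\tfrac14|\pi(A^t)\mu|^2-\tfrac14|\pi(A)\mu|^2\,,\label{tr1}\\
\la C_R,[A,A^t]\ra&=\sum|[A^t,R_i]|^2-\sum|[A,R_i]|^2\,.\label{tr2}
\end{align}

We need the following part of the stratification theorem (see also \cite[Section 2.2]{Pu}).

\begin{theorem}\label{strat}\cite{La10,LW11}
For every non-zero nilpotent Lie bracket $\mu$ on $\n$ there is a symmetric endomorphism $\beta$ with $\tr\beta=-1$ such that $\beta^+=\beta+|\beta|^2I$ is positive definite, $\la\pi(\beta^+)\mu,\mu\ra\geq0$, and $\tr\beta D=0$ for all $D\in\Der(\mu)$.
\end{theorem}

\begin{cor}\label{trace}
If $\mu$ is a nilpotent Lie bracket on $\n\neq0$, $D\in\Der(\mu)$ and $S(D)-\mm_\mu$ is positive definite, then $\tr D>0$.
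\end{cor}

\begin{proof}
This is clear if $\mu=0$. Otherwise $0<\la S(D)-\mm_\mu,\beta^+\ra\leq|\beta|^2\tr D$.
\end{proof}

For a pair $v=(\mu,R)$ we put $|v|^2=\frac14|\mu|^2+\frac12\sum|R_i|^2$ and ${\sf m}(v)=\mm_\mu+\frac12C_R$. Then $\tr{\sf m}(v)A=\la A\cdot v,v\ra$. In particular ${\sf m}(v)$ commutes with every symmetric $D$ such that $D\cdot v=0$, because $\la[A,D]\cdot v,v\ra=0$ for all $A$.

If $A$ is diagonalizable over $\R$, the {\em $A$-degrees} of a tensor are the eigenvalues of the action of $A$ for which that tensor has a non-zero component. The next lemma is a version of the theorem of Kempf--Ness \cite{KN} and King \cite{Ki} with a real character. The convexity argument is standard, cf.\ \cite{KLM}.

\begin{lemma}\label{KN}
Let $\n=\bigoplus V_j$ be an orthogonal decomposition, let $L=\prod{\rm GL}(V_j)$, and let $\Theta$ act on $V_j$ as a real scalar $\vartheta_j$. Suppose that $\tr\Theta A\geq0$ for every symmetric block diagonal $A$ such that all $A$-degrees of $v$ are non-negative. Then there are $h_k\in L$ such that the block diagonal part of ${\sf m}(h_k\cdot v)$ tends to $\Theta$.
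\end{lemma}

\begin{proof}
The function $f(h)=\frac12|h\cdot v|^2-\sum\vartheta_j\log|\det h|_{V_j}|$ descends to the symmetric space $(L\cap{\rm O}(\n))\backslash L$, whose origin we call $o$. Its derivative at $t=0$ along the geodesic $e^{tA}h$ is $\la{\sf m}(h\cdot v)-\Theta,A\ra$. Along a ray from $o$ we have
$$f(e^{-tA})=\tfrac12\sum_\lambda e^{-2t\lambda}|v_\lambda|^2+t\tr\Theta A\,,$$
where $v_\lambda$ is the component of $A$-degree $\lambda$. This is convex in $t$, and by hypothesis it is either non-negative or of exponential growth for $t\geq0$.

Hence, for $\e>0$, the function $f_\e=f+\e\,d(o,\cdot)$ is convex and tends to $+\infty$ on each such ray. The set $\{f_\e\leq f(o)\}$ is closed, star-shaped and contains no ray, so it is compact. Thus $f_\e$ has a minimum, and there $|{\rm grad}\,f|\leq\e$.
\end{proof}

\section{Structure of Ricci negative Lie algebras}

\subsection{Filtrations of the nilradical}
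Let $\g=\fl\ltimes\fr$ with $\fr\neq0$. Let $\n\neq 0$ be the nilradical of $\g$, which is also that of $\fr$, and let $\mu$ be its bracket. Since $[\g,\fr]\subset\n$, the quotient
$$\fu=\g/\n=\fl\oplus\z$$
is reductive with center $\z=\fr/\n$. We identify $\z$ with a vector space complement of $\n$ in $\fr$. The elements of $\fr$ which act nilpotently on $\n$ are exactly those of $\n$.

\begin{definition}
Let $E\in\End(\n)$ be diagonalizable with non-negative eigenvalues, and let $\n_t$ be the sum of its eigenspaces with eigenvalue at least $t$. We call $E$ {\rm admissible} if each $\n_t$ is an ideal of $\g$ and $[\n_s,\n_t]\subset\n_{s+t}$ for all $s,t\geq0$. We then put
$$\chi_E(X)=\tr(E\ad X|_\n)=\int_0^\infty\tr(\ad X|_{\n_t})\,dt\,.$$
An element $Y\in\g$ is {\rm expanding} if $\chi_E(Y)>0$ for every admissible $E\neq0$.
\end{definition}

Admissibility means that $\mu$ and all the maps $\ad X|_\n$, $X\in\g$, have only non-negative $E$-degrees. Both $\chi_E$ and the spectrum of $E$ depend only on the filtration $(\n_t)$. For any inner product on $\n$, the filtration comes from a symmetric $E$. Since $\chi_E$ vanishes on $\fl+\n$, the $\z$-component of an expanding element is expanding.

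\begin{lemma}\label{necessary}
If an inner product on $\g$ has $\Ric<0$, then $H$ is expanding.
\end{lemma}

\begin{proof}
Let $E\neq0$ be admissible and symmetric, and extend it by zero on $\n^\perp$. The bracket of $\g$ has only non-negative $E$-degrees, so $\la\mm,E\ra\geq0$ by \eqref{moment}. Also $\la B,E\ra=0$. Therefore $0>\la\Ric,E\ra\geq-\chi_E(H)$.
\end{proof}

\begin{prop}\label{degeneration}
Let $Y\in\z$ be expanding. Then there are a metric nilpotent Lie algebra $\n'$, a representation $\rho:\fu\to\Der(\n')$ and a symmetric positive definite derivation $E$ of $\n'$ commuting with $\rho(\fu)$, such that
\begin{itemize}
\item[\rm(i)] $\fl_1\ltimes\fr$ degenerates to $(\fl_1\oplus\z)\ltimes_\rho\n'$, for every ideal $\fl_1$ of $\fl$;
\item[\rm(ii)] $\rho(X)$ and $\ad X|_\n$ have the same characteristic polynomial, for $X\in\fu$;
\item[\rm(iii)] $\rho(Z)$ is normal, for $Z\in\z$;
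\item[\rm(iv)] $\mm_{\n'}=S(\rho(Y))-E^{-1}$.
\end{itemize}
\end{prop}

\begin{proof}
{\em Choice of $E$.} Fix an inner product on $\n$. The symmetric admissible endomorphisms form a closed cone, as one sees by taking limits of orthonormal eigenbases. On it we therefore have $\chi_E(Y)\geq\delta|E|$, for some $\delta>0$. The cone contains a positive definite element, given by the descending central series. It follows that
$$\Phi(E)=\chi_E(Y)-\log\det E$$
attains its minimum on the positive definite elements of the cone. Let $E$ be a minimizer. As $\Phi$ depends only on the filtration, $E$ minimizes $\Phi$ among all invertible admissible endomorphisms.

\medskip
{\em First degeneration.} Let $\mu_0$ and $\rho_0(X)$ be the components of $E$-degree zero of $\mu$ and of $\ad X|_\n$. Since $E>0$, we have $\rho_0(\n)=0$. Acting on the bracket of $\g$ by $I_\fu\oplus e^{-tE}$ and letting $t\to\infty$, we obtain the Lie algebra $\fu\ltimes_{\rho_0}(\n,\mu_0)$. Here $E$ is a derivation of $\mu_0$ commuting with $\rho_0(\fu)$.

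Let $D$ be the real diagonalizable part in the Jordan decomposition of $\rho_0(Y)$. It is a derivation of $\mu_0$ and a polynomial in $\rho_0(Y)$, so it commutes with $E$ and with $\rho_0(\fu)$. The eigenvalues of $\rho_0(Y)-D$ are imaginary. We now change the inner product so that $D$ and $E$ are both symmetric. Let $V_j$ be their joint eigenspaces, let $X_1,\dots,X_m$ be a basis of $\fu$, and put
$$\Theta=D-E^{-1}\,,\qquad v=\big(\mu_0,\rho_0(X_1),\dots,\rho_0(X_m)\big)\,.$$

We check the hypothesis of Lemma \ref{KN}. Let $A$ be symmetric and block diagonal, with all $A$-degrees of $v$ non-negative. Decomposing $\mu$ and $\ad X|_\n$ under the commuting pair $E,A$, we see that $E+\e A$ is admissible for small $\e>0$. Minimality gives
$$0\leq\tr(A\ad Y|_\n)-\tr AE^{-1}=\tr A\rho_0(Y)-\tr AE^{-1}\,.$$
For each $t$, the sum of the eigenspaces of $A$ with eigenvalue at least $t$ is invariant under $\rho_0(Y)-D$, which has trace zero on it. Hence $\tr A\rho_0(Y)=\tr AD$, and $\tr\Theta A\geq0$.

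\medskip
{\em Second degeneration.} Let $(\mu_k,R^k)=h_k\cdot v$ be given by Lemma \ref{KN}. These pairs are annihilated by $D$ and $E$, so their moment maps are block diagonal. Thus
$$\mm_{\mu_k}+\tfrac12C_{R^k}\longrightarrow\Theta\,.$$
Each $R^k_i$ is a derivation of $\mu_k$, so $\la\mm_{\mu_k},C_{R^k}\ra\geq0$ by \eqref{tr1}. It also commutes with $\Theta$, so $\la\Theta,C_{R^k}\ra=0$. Pairing with $C_{R^k}$ we get $|C_{R^k}|^2\leq o(1)|C_{R^k}|$, whence
$$C_{R^k}\to0\,,\qquad \mm_{\mu_k}\to\Theta\,.$$

The brackets $\mu_k$ are bounded, because $|\mu_k|^2=-4\tr\mm_{\mu_k}$. Suppose that $R^k$ is unbounded. Along a subsequence, $|R^k|\to\infty$ and $R^k/|R^k|\to N\neq0$, with $C_N=0$. The $R_i^k$ satisfy fixed commutation relations and have fixed characteristic polynomials. Hence the $N_i$ commute and are nilpotent. By \eqref{tr2} with $A=N_j$, each $N_j$ is normal, and so it vanishes. This is a contradiction.

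A subsequence of $(\mu_k,R^k)$ therefore converges, and the limit defines $\n'$ and $\rho$. All the linear maps used preserve $\fl_1\oplus\z\oplus\n$, which gives (i), and (ii) is clear. Since $\sum[\rho(X_i),\rho(X_i)^t]=0$, formula \eqref{tr2} with $A=\rho(Z)$ gives (iii). Finally, $\rho(Y)-D$ is normal with imaginary eigenvalues, hence skew-symmetric. So $S(\rho(Y))=D$, and (iv) follows.
\end{proof}

\subsection{Adding a Levi factor}
Let $\fl$ be semisimple and let $A\in\fl$ be such that $\ad A$ is diagonalizable over $\R$. We write $\fl=\fl^{\leq0}\oplus\fl^{>0}$ according to the sign of the eigenvalues. Thus $\fl^{\leq0}$ is a parabolic subalgebra, and $\fl^{>0}$ consists of nilpotent elements.

\begin{definition}
We call $\fl$ {\rm weakly Ricci negative} if, for some such $A$ and some inner product on $\fl$, the Ricci form of $\fl$ is negative definite on $\fl^{\leq0}$.
\end{definition}

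Ricci negative semisimple algebras have this property (take $A=0$), and it passes to direct sums.

\begin{lemma}\label{parabolic}
Let $\fl$ be weakly Ricci negative, and let $Q$ be a non-negative quadratic form on $\fl$ which is positive on all non-zero nilpotent elements. Then some inner product on $\fl$ satisfies $\Ric(X,X)<Q(X)$ for all $X\neq0$.
\end{lemma}

\begin{proof}
Take $A$ and an inner product as in the definition. Since $e^{t\ad A}$ is an automorphism, it suffices to show that $\Ric(X,X)<Q(e^{t\ad A}X)$ for all $X\neq0$, when $t$ is large. Otherwise there are $t_k\to\infty$ and unit vectors $X_k\to X$ with
$$0\leq Q(e^{t_k\ad A}X_k)\leq\Ric(X_k,X_k)\,.$$
The $\fl^{\leq0}$-components of $e^{t_k\ad A}X_k$ are bounded, and $Q$ is definite on $\fl^{>0}$. So the $\fl^{>0}$-components are bounded too, which forces $X\in\fl^{\leq0}$. This contradicts $\Ric(X,X)\geq0$.
\end{proof}

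\begin{prop}\label{construction}
Suppose that $\g=\fl\ltimes\fr$, with $\fr\neq0$, has an expanding element. Then $\fr$ is Ricci negative. So is $\fl_1\ltimes\fr$, for every weakly Ricci negative ideal $\fl_1$ of $\fl$ which acts faithfully on $\fr$.
\end{prop}

\begin{proof}
Let $Y,\n',\rho,E$ be as in Proposition \ref{degeneration}. By (iv) and Corollary \ref{trace}, $\tr\rho(Y)>0$. Hence there is an inner product on $\z$ with $\la Y,Z\ra=\tr\rho(Z)$ for all $Z\in\z$. On the orthogonal sum $\z\ltimes_\rho\n'$ we then have $H=Y$, and Lemma \ref{semidirect} gives
$$\Ric|_{\n'}=-E^{-1}\,,\qquad \Ric(Z,Z)=-|S(\rho(Z))|^2\,.$$

Choose a symmetric $P$ with simple spectrum which commutes with $E$. Replace the inner product of $\n'$ by $\la(I+\e P)\cdot,\cdot\ra$, with $\e>0$ small. Then $E$ is still symmetric, and $\Ric|_{\n'}$ is still negative definite. Suppose that $\rho(Z)$ is skew-symmetric for the new inner product. Its eigenvalues are imaginary, so by (iii) it is skew-symmetric for the old one too. Hence it commutes with $P$, and is zero. By (ii), $Z$ acts nilpotently on $\n$, so $Z=0$. Lemma \ref{semidirect} now shows that $\z\ltimes_\rho\n'$ is Ricci negative, and by (i) so is $\fr$.

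\medskip
We keep the new inner product. The representation $\rho$ is faithful on $\fl_1$. Indeed, a simple ideal in its kernel acts on $\n$ by nilpotent maps, hence trivially. It then acts trivially on $\fr$, by complete reducibility and $[\fl,\fr]\subset\n$. Consider the quadratic form
$$Q(X)=\min_{Z\in\z}|S(\rho(X+Z))|^2\,,\qquad X\in\fl_1\,.$$
If $Q(X)=0$, then some $\rho(X+Z)$ is skew-symmetric, and the commutator with it is a semisimple operator. On $\rho(\fl_1)\simeq\fl_1$ this operator is $\ad X$. So $Q$ is positive on non-zero nilpotent elements, and Lemma \ref{parabolic} gives an inner product $q$ on $\fl_1$ with $\Ric_q<Q$.

Give $\fl_1\oplus\z\oplus\n'$ the orthogonal sum metric, with $s\,q$ on $\fl_1$. Again $H=Y$, and
$$\Ric(X+Z,X+Z)=\Ric_q(X,X)-|S(\rho(X+Z))|^2<0$$
whenever $X+Z\neq0$. Adding $\fl_1$ changes $\Ric|_{\n'}$ by $O(1/s)$, and the mixed terms vanish. Hence $\Ric<0$ for large $s$, and we conclude by (i).
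\end{proof}

\subsection{Quasi-split simple Lie algebras}\label{simple}
Let $\fl$ be simple and quasi-split, with Cartan involution $\theta$, and put $(X,X')=-B(X,\theta X')$. We refer to \cite[Chapter VI]{Kn} for the structure theory. Let $\fa$ be maximal abelian in the $(-1)$-eigenspace of $\theta$, and let $\ft$ be its centralizer in the $(+1)$-eigenspace. As $\fl$ is quasi-split, $\ft$ is abelian and $\h=\fa\oplus\ft$ is a Cartan subalgebra. We have the orthogonal decomposition
$$\fl=\fa\oplus\ft\oplus\m\,,\qquad \m=\bigoplus_\alpha\fl_\alpha\,,$$
where $\alpha$ runs over the restricted roots.

Let $\ip$ be obtained from $(\cdot,\cdot)$ by multiplying it by a positive constant on $\fa$, and by positive constants $x_\alpha=x_{-\alpha}$ on the $\fl_\alpha$. Then $\ad A$ is symmetric for $A\in\fa$, and $\ad X$ is skew-symmetric for $X\in\ft$. Let $\{A_i\}$ and $\{X_j\}$ be orthonormal bases of $\fa$ and $\ft$. For $P\in\End(\m)$ put
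$$\Delta P=\sum[\ad A_i,[\ad A_i,P]]-\sum[\ad X_j,[\ad X_j,P]]\,.$$
For $W\in\m$ let $\ad_\m W=[W,\cdot]_\m\in\End(\m)$, and for $\xi\in\fl$ let $j_\xi$ be the restriction of $\la[\cdot,\cdot],\xi\ra$ to $\m\times\m$. The moment map $\mm_\m$ of the bracket $[\cdot,\cdot]_\m$ on $\m$ is given by
$$\la\mm_\m W,W\ra=-\tfrac12|\ad_\m W|^2+\tfrac14|j_W|^2\,.$$
Maps and forms defined on a summand of $\fl$ are extended by zero.

\begin{lemma}\label{collapse}
Suppose that a symmetric $P\in\End(\m)$ and a linear map $\psi:\fa\to\m$ satisfy
\begin{itemize}
\item[\rm(a)] $\sum[A_i,\psi A_i]=0$, and $\la[\ad X,P],\ad_\m W\ra=0$ for all $X\in\ft$, $W\in\m$;
\item[\rm(b)] $\mm_\m-\Delta P$ is negative definite;
\item[\rm(c)] $|[\ad X,P]|^2+\frac12|\ad X\circ\psi|^2>\frac14|j_X|^2$ for all non-zero $X\in\ft$.
\end{itemize}
Then $\fl$ is Ricci negative.
\end{lemma}

\begin{proof}
Let $P_0\in\End(\m)$ be equal to $\theta/(8x_\alpha|\alpha|^2)$ on $\fl_\alpha$, where $|\alpha|^2=\sum\alpha(A_i)^2$. It is symmetric and commutes with $\ad\ft$. Since $\theta\fl_\alpha=\fl_{-\alpha}$, we have $\Delta P_0=\theta/(2x_\alpha)$ on $\fl_\alpha$, that is,
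\begin{equation}\label{killing}
\Delta P_0=-\tfrac12B|_\m\,.
\end{equation}
Put $\tilde P=P_0+P$. For small $\e>0$ define $\varphi\in{\rm GL}(\fl)$ by
$$\varphi U=\e^{-1}U+\e^2\psi U\quad(U\in\h)\,,\qquad \varphi W=W+\e^2\tilde PW\quad(W\in\m)\,.$$
We compute the Ricci form of the bracket $\mu_\e=\varphi^{-1}[\varphi\cdot,\varphi\cdot]$ with respect to $\ip$. From $\varphi^{-1}U=\e U+O(\e^3)$ and $\varphi^{-1}W=W-\e^2\tilde PW+O(\e^4)$ we get
$$\begin{aligned}
\mu_\e(U,U')&=\e\big([U,\psi U']-[U',\psi U]\big)+O(\e^3)\,,\\
\mu_\e(U,W)&=\e^{-1}[U,W]+\e[\ad U,\tilde P]W+\e^2[\psi U,W]_\m+O(\e^3)\,,\\
\mu_\e(W,W')_\m&=[W,W']_\m+O(\e^2)\,,\\
\mu_\e(W,W')_\h&=\e[W,W']_\h+O(\e^3)\,.
\end{aligned}$$
Write $S_\xi=S(\mu_\e(\xi,\cdot))$ and $J_\xi=\la\mu_\e(\cdot,\cdot),\xi\ra$. For $A\in\fa$, $X\in\ft$ and $W\in\m$ we obtain
$$\begin{aligned}
S_A&=\e^{-1}\ad A+O(\e)\,,& J_A&=O(\e)\,,\\
S_X&=\e[\ad X,P]+\e S(\ad X\circ\psi)+O(\e^3)\,,& J_X&=\e j_X+O(\e^3)\,,\\
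S_W&=\e^{-1}S(\ad W|_\h)+S(\ad_\m W)+O(\e)\,,\quad& J_W&=\e^{-1}j'_W+j_W+O(\e)\,,
\end{aligned}$$
where the form $j'_W$ vanishes on $\m\times\m$. By \eqref{ric2}, $\Ric(\xi,\xi')=-\la S_\xi,S_{\xi'}\ra+\frac14\la J_\xi,J_{\xi'}\ra$.

\medskip
We begin with the mixed terms. The operators $S(\ad X\circ\psi)$ and $S(\ad W|_\h)$ interchange $\h$ and $\m$, so they are orthogonal to $\End(\m)$. Moreover, $\ad A$ is orthogonal to $\ad_\m W$, which shifts the root spaces. It is also orthogonal to $[\ad X,P]$, since $[A,X]=0$. Hence
$$\Ric(A,W)=O(1)\,,\qquad\Ric(A,X)=O(\e^2)\,.$$
Next, $\la j_X,j_W\ra=0$, because $j_X$ is supported on the products $\fl_\alpha\times\fl_{-\alpha}$, where $j_W$ vanishes. By (a), we also have $\la[\ad X,P],S(\ad_\m W)\ra=0$ and
$$\begin{aligned}
\la S(\ad X\circ\psi),S(\ad W|_\h)\ra&=\tfrac12\sum\la[X,\psi A_i],[W,A_i]\ra\\
&=-\tfrac12\sum\la[X,[A_i,\psi A_i]],W\ra=0\,.
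\end{aligned}$$
Therefore $\Ric(X,W)=O(\e^2)$.

\medskip
The diagonal terms on $\fa$ and $\ft$ are
$$\begin{aligned}
\Ric(A,A)&=-\e^{-2}|\ad A|^2+O(1)\,,\\
\Ric(X,X)&=\e^2\big(\tfrac14|j_X|^2-|[\ad X,P]|^2-\tfrac12|\ad X\circ\psi|^2\big)+O(\e^4)\,.
\end{aligned}$$
On $\m$ we use \eqref{ric1}. The component $\h\times\m\to\m$ of $\mu_\e$ contributes $\frac12\sum[L_U,L_U^t]$ to $\mm$, where $U$ runs over the $A_i$ and $X_j$, and
$$L_U=\e^{-1}\ad U+\e[\ad U,\tilde P]+O(\e^2)\,.$$
This contribution equals $-\Delta\tilde P+O(\e)$. The component $\m\times\m\to\m$ contributes $\mm_\m+O(\e^2)$, and the others contribute $O(\e^2)$. The Killing form of $\mu_\e$ on $\m$ tends to $B|_\m$. So \eqref{killing} yields
$$\Ric|_{\m\times\m}=\mm_\m-\Delta P+O(\e)\,.$$

Now evaluate $\Ric$ at $\e A+\e^{-1}X+W$. As $\e\to0$, the resulting quadratic form in $(A,X,W)$ converges to a form without mixed terms, which is negative definite by (b) and (c). Hence $\Ric<0$ for small $\e$.
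\end{proof}

\begin{prop}\label{quasisplit}
A quasi-split simple Lie algebra $\fl$ which is not isomorphic to $\slr$ or $\slc$ is Ricci negative.
\end{prop}

\begin{proof}
The quasi-split simple algebras of real rank one are $\slr$, $\slc$ and $\mathfrak{su}(2,1)$. So there are two cases.

\medskip
{\em Case 1: $\dim\fa\geq2$.} Take $\ip=(\cdot,\cdot)$ and $P=0$. Since $(\ad\xi)^t=-\ad\theta\xi$ and $\theta$ is an isometry of $\m$, we have $|j_W|=|\ad_\m W|$. Thus
$$\la\mm_\m W,W\ra=-\tfrac14|\ad_\m W|^2\,.$$
The space $\{W\in\m:[W,\m]\subset\h\}$ is invariant under $\ad\h$. If it were non-zero, its complexification would contain a root space of $(\fl_\C,\h_\C)$, say for the root $\gamma$. But the simple ideals of $\fl_\C$ have rank at least two. So there is a root $\gamma'$ such that $\gamma+\gamma'$ is a root, and the bracket of the two root spaces is not contained in $\h_\C$. This proves (b).

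For each restricted root $\alpha$ choose $0\neq A_\alpha\in\ker\alpha$. Decompose $\fl_\alpha$ into irreducible $\ft$-modules, and choose $W_\alpha\in\fl_\alpha$ with a non-zero component in each of them. These modules are trivial lines or planes on which $\ft$ acts by infinitesimal rotations, so $[X,W_\alpha]=0$ implies $[X,\fl_\alpha]=0$. Put
$$\psi A=\kappa\sum_\alpha(A,A_\alpha)W_\alpha\,,\qquad\kappa>0\,.$$
Then $\sum[A_i,\psi A_i]=\kappa\sum\alpha(A_\alpha)W_\alpha=0$, which gives (a). If $X\in\ft$ and $\ad X\circ\psi=0$, then $X$ commutes with every $\fl_\alpha$ and with $\h$, so $X=0$. Hence (c) holds for large $\kappa$.

\medskip
{\em Case 2: $\fl=\mathfrak{su}(2,1)$.} We use the antidiagonal Hermitian form, with $\theta\xi=-\xi^*$ and $(\xi,\xi')=6\operatorname{Re}\tr\xi^*\xi'$. The restricted roots are $\pm\alpha$ and $\pm2\alpha$. In terms of the matrix units $E_{jk}$, the vectors
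$$v_1=\tfrac1{\sqrt{12}}(E_{12}-E_{23})\,,\quad v_2=\tfrac i{\sqrt{12}}(E_{12}+E_{23})\,,\quad z=\tfrac i{\sqrt6}E_{13}$$
form $(\cdot,\cdot)$-orthonormal bases of $\fl_\alpha$ and $\fl_{2\alpha}$. The unit vector $X=\frac i6{\rm diag}(1,-2,1)$ spans $\ft$. It rotates the planes $\fl_{\pm\alpha}$ with speed $\frac12$ and annihilates $\fl_{\pm2\alpha}$. The non-zero brackets $[\cdot,\cdot]_\m$ of basis vectors are
$$[v_1,v_2]=\tfrac1{\sqrt6}z\,,\qquad[\theta v_1,z]=-\tfrac1{\sqrt6}v_2\,,\qquad[\theta v_2,z]=\tfrac1{\sqrt6}v_1$$
and their images under $\theta$. For $x_\alpha=1$ and $x_{2\alpha}=x$, it follows that $\mm_\m$ equals $-x/12$ on $\fl_{\pm\alpha}$ and $(x-2/x)/12$ on $\fl_{\pm2\alpha}$. Also $|j_X|^2=|\ad X|^2=1$.

Take $x=\frac12$ and $\psi=0$. The space $\m$ is the orthogonal sum of $\fl_\alpha\oplus\fl_{-2\alpha}$ and its image under $\theta$. Let $P$ commute with $\theta$ and be given, in the orthonormal basis $v_1,v_2,\sqrt2\,\theta z$ of the first summand, by
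$$\begin{bmatrix}\frac1{48}&0&\frac12\\[2pt]0&-\frac1{48}&0\\[2pt]\frac12&0&0\end{bmatrix}\,.$$
The $\fa$-weights of $P$, and hence of $[\ad X,P]$, are $0$ and $\pm3\alpha$. Those of $\ad_\m W$ are among $\pm\alpha$ and $\pm2\alpha$. So (a) holds.

The operator $\Delta_\ft=-[\ad X,[\ad X,\cdot]]$ multiplies the diagonal part of $P$ by $1$ and the off-diagonal part by $\frac14$. Hence
$$|[\ad X,P]|^2=\la\Delta_\ft P,P\ra=\tfrac4{48^2}+\tfrac14>\tfrac14\,,$$
which is (c). On each of the two summands,
$$\mm_\m-\Delta_\ft P=-\frac1{48}\begin{bmatrix}3&0&6\\0&1&0\\6&0&14\end{bmatrix}$$
is negative definite. Finally, $\Delta P\to\Delta_\ft P$ as the constant multiplying the inner product on $\fa$ tends to infinity, and nothing else above depends on this constant. So (b) holds when it is large.
\end{proof}

\subsection{The algebras $\slr$ and $\slc$}
Let $a,e,f$ be a basis of $\slr$ with
$$[a,e]=f\,,\qquad[a,f]=e\,,\qquad[e,f]=a\,.$$
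Given a Lie algebra $\fc$, consider the subalgebra $\fb=\R a\oplus\fc$ of $\slr\oplus\fc$. Let $\alpha\in\fb^*$ satisfy $\alpha(a)=1$ and $\alpha(\fc)=0$. Take an inner product for which $\fb$, $\R e$ and $\R f$ are mutually orthogonal, and put
$$x=|e|^2\,,\qquad y=|f|^2\,,\qquad w=|a|^2\,,\qquad u=|\alpha|^2\,.$$
The vector $H$ lies in $\fb$. If $\alpha(H)=0$, then by \eqref{ric1} and \eqref{ric2} the three summands are orthogonal for $\Ric$, and
\begin{equation}\label{sl2}
\begin{gathered}
\Ric(e,e)=\frac{u(x^2-y^2)-w+2y}{2y}\,,\qquad\Ric(f,f)=\frac{u(y^2-x^2)-w-2x}{2x}\,,\\
\Ric(U,U)=\Ric_\fb(U,U)+\frac{\la a,U\ra^2-(x+y)^2\alpha(U)^2}{2xy}\,,\qquad U\in\fb\,.
\end{gathered}
\end{equation}
When $y=x+1/u$, both numerators in the first line are equal to $1/u-w$.

\begin{lemma}\label{sl2sum}
The algebra $\slr\oplus\fc$ is Ricci negative if $\fc$ is non-zero and Ricci negative, and also if $\fc=\slr$.
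\end{lemma}

\begin{proof}
In both cases we take $x=w=1$ and $y=1+1/u$, with $u>1$. Then $\Ric(e,e)$ and $\Ric(f,f)$ are negative.

In the first case, fix a Ricci negative inner product on $\fc$, with mean curvature vector $H_\fc$. Since $\dim\fc\geq2$, there is a non-zero $\phi\in\fc^*$ with $\phi(H_\fc)=0$. Put
$$|ta+V|^2=(t-\e\phi(V))^2+|V|_\fc^2\,,\qquad V\in\fc\,.$$
Then $H=H_\fc$ and $u=1+\e^2|\phi|^2$. For $\e=0$, formula \eqref{sl2} gives $\Ric(ta+V,ta+V)=\Ric_\fc(V,V)-2t^2$. So $\Ric$ is negative definite on $\fb$ also for small $\e>0$.

In the second case, let $a',e',f'$ be the basis of the second factor. Give its vectors the same lengths as $a,e,f$, and let the six vectors be orthogonal except that $\la a,a'\ra=\frac12$. Then $u=\frac43$, and \eqref{sl2} applies to both factors. For $U=ta+t'a'\neq0$, formula \eqref{ric2} gives
$$2xy\Ric(U,U)=(t+\tfrac12t')^2+(t'+\tfrac12t)^2-(\tfrac{11}4)^2(t^2+t'^2)<0\,.$$
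\end{proof}

\begin{lemma}\label{weak}
Every quasi-split semisimple Lie algebra is weakly Ricci negative.
\end{lemma}

\begin{proof}
By Proposition \ref{quasisplit}, only $\slr$ and $\slc$ need to be considered. For $\slr$ take $\fc=0$ and $x=y=w=u=1$ in \eqref{sl2}. Then $\Ric(a,a)=\Ric(f,f)=-\frac32$ and $\Ric(e,e)=\frac12$. So $\Ric$ is negative definite on the span of $a$ and $e+f$, which is $\fl^{\leq0}$ for $A=-a$.

For $\slc$, take a complex basis with $[e_1,e_2]=e_3$ and cyclically, and put $f_j=ie_j$. Let these six vectors be orthogonal, with
$$|e_1|^2=|e_2|^2=1-\e\,,\quad|f_1|^2=|f_2|^2=1+\e\,,\quad|e_3|^2=5\e\,,\quad|f_3|^2=\e\,.$$
By \eqref{ric1}, $\Ric$ is diagonal in this basis, and for $j=1,2$
$$\begin{aligned}
\Ric(e_j,e_j)&=\frac{3\e}{2(1+\e)}-\frac{5\e}{2(1-\e)}\,,&\Ric(e_3,e_3)&=\frac{25\e^2(1+\e^2)}{(1-\e^2)^2}\,,\\
\Ric(f_j,f_j)&=\frac{3\e}{2(1-\e)}-\frac{5\e}{2(1+\e)}\,,\qquad&\Ric(f_3,f_3)&=\frac{\e^2-4}{1-\e^2}\,.
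\end{aligned}$$
As $\e\to0$, the entries of $\e^{-1}\Ric$ tend to $0$ on $e_3$, to $-\infty$ on $f_3$, and to $-1$ on the other four vectors. So $\Ric$ is negative definite, for small $\e$, on any fixed subspace not containing $e_3$. For $A=f_1$, the space $\fl^{\leq0}=\C e_1\oplus\C(e_2-ie_3)$ is such a subspace.
\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\g$ be Ricci negative. If $\fr\neq0$, then $\g$ has an expanding element by Lemma \ref{necessary}, and $\fr$ is Ricci negative by Proposition \ref{construction}. Moreover $\g\not\simeq\slr$ by \cite{Mi}.

\medskip
Conversely, suppose that $\fl$ is quasi-split, that $\slc$ is not an ideal of $\g$, that $\fr$ is Ricci negative and that $\g\not\simeq\slr$. Write $\fl=\fl_0\oplus\fl_1$, where $\fl_0$ is the kernel of the action on $\fr$. Then
$$\g=\fl_0\oplus(\fl_1\ltimes\fr)$$
is a direct sum of ideals.

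The second summand is Ricci negative. Indeed, it is zero if $\fr=0$. Otherwise Lemma \ref{necessary}, applied to $\fr$, gives an element which is expanding for $\fr$. It is expanding for $\g$ as well, since an endomorphism of $\n$ which is admissible for $\g$ is admissible for $\fr$. By Lemma \ref{weak}, we can now apply Proposition \ref{construction} to $\fl_1$.

By Proposition \ref{quasisplit}, each simple ideal of $\fl_0$ is either Ricci negative or isomorphic to $\slr$. Thus $\g\simeq\slr^k\oplus\fc$, with $\fc$ Ricci negative, and $k\neq1$ if $\fc=0$. Repeated use of Lemma \ref{sl2sum} shows that $\g$ is Ricci negative.
\end{proof}

Corollary \ref{maincor} is Proposition \ref{quasisplit}, since every group in \eqref{list} is split or complex.

\section{Applications}
We first use Theorem \ref{main} to decide a family in which the radical may act with eigenvalues of both signs. We then turn to arbitrary Levi factors, in the presence of a positive derivation.

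\subsection{Heisenberg nilradicals}
Let $n\geq2$, and let $\n=\R^n\oplus(\R^n)^*\oplus\R$ be the Heisenberg algebra defined by the duality pairing. For $(a,b)\neq(0,0)$, let $D$ be the derivation acting on the three summands as $a$, $b$ and $a+b$. Put
$$\g_{a,b}=(\mathfrak{sl}(n,\R)\oplus\R D)\ltimes\n\,.$$
The projections onto the abelian ideals $\R^n\oplus\R$ and $(\R^n)^*\oplus\R$ are admissible. If $\g_{a,b}$ is Ricci negative, Lemma \ref{necessary} shows that $(n+1)a+b$ and $a+(n+1)b$ are non-zero and have the same sign.

Conversely, suppose that this holds. Changing the sign of $D$ if necessary, both numbers are positive, and then so is $a+b$. Choose $k$ with
$$\max\{0,-a,-b\}<k<(a+b)/n\,.$$
A multiple of the standard inner product on $\n$ has $\mm_\n={\rm diag}(-kI,-kI,nk)$, and $\mm_\n-D$ is negative definite. Lemma \ref{semidirect}, with $|D|^2=\tr D$ in $\fu=\R D$ and $E={\rm diag}(I,I,2)$, shows that the radical is Ricci negative. Theorem \ref{main} gives:

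\begin{prop}
The algebra $\g_{a,b}$ is Ricci negative if and only if
$$\big((n+1)a+b\big)\big(a+(n+1)b\big)>0\,.$$
\end{prop}

\subsection{Positive derivations}
Here the distortion used in Lemma \ref{parabolic} can be performed in all of ${\rm GL}(\n)$, and no condition on the type of $\fl$ is needed.

\begin{prop}\label{positive}
Let $\g=\fu\ltimes_\rho\n$, where $\n\neq0$ is the nilradical, $\fu=\fl\oplus\z$ is reductive and $\rho$ is injective. Suppose that $\rho(Z)$ is diagonalizable with positive eigenvalues for some $Z\in\z$. Then $\g$ is Ricci negative.
\end{prop}

\begin{proof}
Give $\fl$ the inner product $-B(\cdot,\theta\cdot)$, with $\theta$ a Cartan involution. As in Section \ref{simple}, $|J_X|=|\ad X|$ on $\fl$. So, for any inner product on $\z$, the orthogonal sum $\fu$ has
$$\Ric_\fu(X,X)=-\tfrac14|\ad_\fu X|^2-\tfrac12\tr(\ad_\fu X)^2\,.$$
Let $\{v_j\}$ be an eigenbasis of $\rho(Z)$, and let $\rho(X)_{jk}$ denote the matrix entries in this basis. For $t>0$, declare $\{t^{-j}v_j\}$ orthonormal. In the latter basis the entries are $t^{j-k}\rho(X)_{jk}$.

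We claim that $\Ric_\fu(X,X)<|S(\rho(X))|^2$ for all $X\neq0$, when $t$ is large. Otherwise, a limit of unit vectors violating this is a vector $X\neq0$ with
$$\rho(X)_{jk}=0\quad(j>k)\,,\qquad\sum\rho(X)_{jj}^2\leq\Ric_\fu(X,X)\,.$$
The eigenvalues of $\rho(X)$ are real. Since $\rho$ is injective, so are those of $\ad_\fu X$, and $\tr(\ad_\fu X)^2\geq0$. It follows that $X\in\z$ and that $\rho(X)$ is nilpotent. As $\n$ is the nilradical, $X=0$, a contradiction.

Fix such a $t$ and an inner product on $\z_0=\{X\in\z:\tr\rho(X)=0\}$. Let $Z\perp\z_0$ and $|Z|^2=\e$. Then $H=\e^{-1}\tr\rho(Z)\,Z$. Lemma \ref{semidirect} applies with $E=\rho(Z)$. It shows that $\Ric$ is negative definite on $\fu$, and that $\Ric|_\n$ is a fixed operator minus $\e^{-1}\tr\rho(Z)\,\rho(Z)$. So $\Ric<0$ for small $\e$.
\end{proof}

\subsection{Compact Levi factors}\label{compact}
A Ricci negative Lie algebra has no compact simple ideal. Indeed, the adjoint orbit of a non-zero element of such an ideal is compact, so the length of the corresponding right-invariant Killing field $X$ attains a maximum. At that point Bochner's formula $\frac12\Delta|X|^2=|\nabla X|^2-\Ric(X,X)$ gives $\Ric(X,X)\geq0$.

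Together with Proposition \ref{positive}, this decides all the algebras considered in \cite[Theorem 1.1]{ELW}, including the finitely many exceptions there.

\begin{prop}
Let $V\neq0$ be a real representation of a compact semisimple Lie algebra $\fl$, and let $Z$ act on $V$ as the identity. Then $(\fl\oplus\R Z)\ltimes V$ is Ricci negative if and only if $V$ is faithful.
\end{prop}

For instance, the compact form of $G_2$ is the Levi factor of a Ricci negative Lie algebra of dimension $22$. The smallest dimension recorded in \cite[Table 1]{LW} is $43$.

\subsection{Parabolic subalgebras}
A proper parabolic subalgebra of a simple Lie algebra has the form $\fu\ltimes\n$, where $\fu$ is the centralizer of some $Z\neq0$ with $\ad Z$ diagonalizable over $\R$, and $\n$ is the sum of the positive eigenspaces. The Killing form identifies $\n^*$ with the sum of the negative eigenspaces. Hence the kernel of the action of $\fu$ on $\n$ is an ideal of the simple algebra, and so it is zero. The center of $\fu$ acts by semisimple maps, so $\n$ is the nilradical. Proposition \ref{positive} gives:

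\begin{prop}
Every proper parabolic subalgebra of a real simple Lie algebra is Ricci negative.
\end{prop}

\begin{thebibliography}{99}

\bibitem{Be} A. L. Besse, {\em Einstein manifolds}, Springer, 1987.

\bibitem{DL} J. Der\'e and J. Lauret, On Ricci negative solvmanifolds and their nilradicals, {\em Math. Nachr.} {\bf 292} (2019); arXiv:1709.10342.

\bibitem{DLM} I. Dotti Miatello, M. L. Leite and R. J. Miatello, Negative Ricci curvature on complex simple Lie groups, {\em Geom. Dedicata} {\bf 17} (1984).

\bibitem{Gu} V. Guti\'errez, On Ricci negative derivations, {\em Adv. Geom.} {\bf 22} (2022); arXiv:2012.02597.

\bibitem{KLM} M. Kapovich, B. Leeb and J. Millson, Convex functions on symmetric spaces, side lengths of polygons and the stability inequalities for weighted configurations at infinity, {\em J. Differential Geom.} {\bf 81} (2009).

\bibitem{Ke} G. Kempf, Instability in invariant theory, {\em Ann. of Math.} {\bf 108} (1978).

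\bibitem{KN} G. Kempf and L. Ness, The length of vectors in representation spaces, Lecture Notes in Math. {\bf 732}, Springer, 1979.

\bibitem{Ki} A. D. King, Moduli of representations of finite-dimensional algebras, {\em Quart. J. Math.} {\bf 45} (1994).

\bibitem{Kn} A. W. Knapp, {\em Lie groups beyond an introduction}, 2nd ed., Birkh\"auser, 2002.

\bibitem{LL} R. Lafuente and J. Lauret, Structure of homogeneous Ricci solitons and the Alekseevskii conjecture, {\em J. Differential Geom.} {\bf 98} (2014).

\bibitem{ELW} E. A. Lauret and C. E. Will, Non-solvable Lie groups with negative Ricci curvature, {\em Transform. Groups} {\bf 27} (2022); arXiv:1905.12572.

\bibitem{La06} J. Lauret, A canonical compatible metric for geometric structures on nilmanifolds, {\em Ann. Global Anal. Geom.} {\bf 30} (2006).

\bibitem{La10} J. Lauret, Einstein solvmanifolds are standard, {\em Ann. of Math.} {\bf 172} (2010).

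\bibitem{LW11} J. Lauret and C. E. Will, Einstein solvmanifolds: existence and non-existence questions, {\em Math. Ann.} {\bf 350} (2011).

\bibitem{LW} J. Lauret and C. E. Will, On Ricci negative Lie groups, in {\em Geometry, Lie Theory and Applications}, Abel Symp. {\bf 16}, Springer, 2022; arXiv:1912.06204.

\bibitem{LD} M. L. Leite and I. Dotti de Miatello, Metrics of negative Ricci curvature on ${\rm SL}(n,\R)$, $n\geq3$, {\em J. Differential Geom.} {\bf 17} (1982).

\bibitem{Li} Z. Li, Negative Ricci curvature under direct sums and Levi extensions, arXiv:2611.40752.

\bibitem{Mi} J. Milnor, Curvatures of left invariant metrics on Lie groups, {\em Adv. Math.} {\bf 21} (1976).

\bibitem{NN} Y. Nikolayevsky and Yu. G. Nikonorov, On solvable Lie groups of negative Ricci curvature, {\em Math. Z.} {\bf 280} (2015); arXiv:1312.6803.

\bibitem{Pu} M. Pujia, Expanding solitons to the Hermitian curvature flow on complex Lie groups, {\em Differential Geom. Appl.} {\bf 64} (2019).

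\bibitem{W1} C. E. Will, Negative Ricci curvature on some non-solvable Lie groups, {\em Geom. Dedicata} {\bf 186} (2017).

\bibitem{W2} C. E. Will, Negative Ricci curvature on some non-solvable Lie groups II, {\em Math. Z.} {\bf 294} (2020); arXiv:1710.07714.

\end{thebibliography}

\end{document}
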